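# The F-signature exists, by renewal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Frobenius splitting numbers of an F-finite local ring satisfy a recurrence $a_e=b_1a_{e-1}+\dots+b_ea_0$ with all $b_j\ge 0$. Together with a crude upper bound on $a_e$, this forces the normalized splitting numbers to converge. The result is a short, self-contained proof of Tucker's theorem that the F-signature and the F-splitting ratio exist. The proof treats both limits at once, with no Hilbert–Kunz error estimates and no reduction to domains.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Noetherian local ring of prime characteristic $p$ and dimension $d$. For an $R$-module $M$, let $F^e_*M$ denote $M$ with the action $r\cdot m=r^{p^e}m$. Assume that $R$ is F-finite, that is, $F_*R$ is finitely generated, and write $[k:k^p]=p^\alpha$.

All modules below are finitely generated. We write $\ell(M)$ for the length of $M$ and $\operatorname{frk}M$ for the largest rank of a free direct summand of $M$. The *splitting numbers* of $R$ are
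$$a_e=\operatorname{frk}F^e_*R\qquad(e\ge0),$$
so $a_0=1$. Put
$$P=\{r\in R:\ \psi(r)\in\mathfrak m\ \text{ for all } e\ge1 \text{ and all }\psi\in\operatorname{Hom}_R(F^e_*R,R)\}.$$
This is an ideal, because $r\mapsto\psi(xr)$ is $R$-linear whenever $\psi$ is. It is the *splitting prime* of Aberbach and Enescu [AE], but we never need its primality.

**Theorem** (Tucker [T, Theorem 4.9]). *For every F-finite Noetherian local ring $R$, the limits*
$$s(R)=\lim_{e\to\infty}\frac{a_e}{p^{e(d+\alpha)}}
\qquad\text{and}\qquad
r_F(R)=\lim_{e\to\infty}\frac{a_e}{p^{e(\dim R/P+\alpha)}}$$
*exist.*

These are the *F-signature* and the *F-splitting ratio*. If $P=R$, then $a_e=0$ for all $e\ge1$, and both limits are read as $0$.

### Previous proofs

Smith and Van den Bergh [SV] proved convergence for strongly F-regular rings of finite F-representation type. They applied the Perron–Frobenius theorem to the finite matrix that describes $F_*$ on indecomposable summands. Huneke and Leuschke [HL] named the F-signature and treated Gorenstein rings.

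Tucker [T] proved the general theorem using uniform Hilbert–Kunz estimates. Hernández and Jeffries [HJ] later gave a proof for domains using convex geometry. The simplest previous proof I know is that of Polstra and Tucker [PT, Theorem 3.2]. It approximates $F_*R$ by a free submodule and estimates the resulting error. See also [MP, §9.1] for a textbook account of the theorem.

### What is new

We replace approximation by an exact identity: *the splitting numbers satisfy a renewal equation* (Lemma 1). To my knowledge, this identity and the resulting proof are new.

The idea comes from the first-return decomposition of a Markov chain. As in [SV], we regard $F_*$ as a transition rule, but we record only the first returns to $R$. This requires neither finite F-representation type nor the Krull–Schmidt theorem.

The other two lemmas are standard. Lemma 2 is the usual crude length bound. Lemma 3 is an easy case of the renewal theorem of Erdős, Feller and Pollard [EFP], and we follow their elementary argument (see also [F, Chapter XIII]). We prove all three lemmas in full. The deepest fact quoted in Section 2 is that a Noetherian local ring has a system of parameters.

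Section 3 compares the proof with [PT], and Section 4 records two by-products.

## 2. The proof

We first recall why free rank is additive. A module $N$ has $\operatorname{frk}N=0$ exactly when every map $N\to R$ has image in $\mathfrak m$, and this property passes to finite direct sums. For such $N$, a surjection $R^a\oplus N\to R^b$ induces a surjection $k^a\to k^b$, so $\operatorname{frk}(R^a\oplus N)=a$. Every module has this form, and hence
$$\operatorname{frk}(M\oplus M')=\operatorname{frk}M+\operatorname{frk}M'.$$

Now start with $R$, apply $F_*$, discard the free part, and repeat. That is, put $N_0=R$ and choose decompositions
$$F_*N_{j-1}\cong R^{b_j}\oplus N_j,\qquad \operatorname{frk}N_j=0\qquad(j\ge1).\tag{1}$$
In particular, $b_1=a_1$.

**Lemma 1.** *For all $e\ge1$,*
$$a_e=b_1a_{e-1}+b_2a_{e-2}+\dots+b_ea_0.$$
*If $a_1=0$, then $a_e=0$ for all $e\ge1$.*

*Proof.* Applying $F_*^{e-j}$ to (1) gives
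$$F_*^{e-j+1}N_{j-1}\cong (F_*^{e-j}R)^{b_j}\oplus F_*^{e-j}N_j.$$
Using this for $j=1,\dots,e$ in turn, we get
$$F^e_*R\cong (F^{e-1}_*R)^{b_1}\oplus(F^{e-2}_*R)^{b_2}\oplus\dots\oplus R^{b_e}\oplus N_e.$$
Taking free ranks gives the recurrence.

If $a_e>0$, choose $\psi\colon F^e_*R\to R$ and $x\in R$ with $\psi(x)=1$. Then $r\mapsto\psi(r^{p^{e-1}}x)$ is an $R$-linear surjection $F_*R\to R$, so $a_1>0$. ∎

**Lemma 2.** *Let $J$ be a proper ideal of $R$ contained in $P$, and let $h=\dim R/J$. Then the sequence $a_e/p^{e(h+\alpha)}$ is bounded.*

*Proof.* Choose $x_1,\dots,x_h\in\mathfrak m$ such that $L=\ell\bigl(R/(J,x_1,\dots,x_h)\bigr)$ is finite. For $e\ge1$, put $q=p^e$ and $Q=(J,x_1^q,\dots,x_h^q)$.

A surjection $F^e_*R\to R^{a_e}$ sends $Q$ into $\mathfrak mR^{a_e}$, because $J\subseteq P$ and $x_i^qr=x_i\cdot r$ in $F^e_*R$. Therefore
$$a_e\le \ell\bigl(F^e_*(R/Q)\bigr)=q^\alpha\,\ell(R/Q)\le q^{\alpha+h}L.$$
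The equality holds because $\ell(F^e_*k)=q^\alpha$. The last step applies $\ell(M/x^qM)\le q\,\ell(M/xM)$ once for each $x_i$. That inequality holds because each $x^jM/x^{j+1}M$ is a quotient of $M/xM$. ∎

**Lemma 3.** *Let $f_1>0$ and $f_2,f_3,\ldots\ge0$. Suppose that the sequence defined by*
$$u_0=1,\qquad u_n=f_1u_{n-1}+\dots+f_nu_0$$
*is bounded. Then the numbers $r_j=1-f_1-\dots-f_j$ (with $r_0=1$) are nonnegative, and $u_n\to1/\sigma$, where $\sigma=\sum_{j\ge0}r_j\in[1,\infty]$.*

*Proof.* For $0<t<1$, the sum $U=\sum_n u_nt^n$ is finite and satisfies $U=1+U\sum_j f_jt^j$. Thus $\sum_j f_jt^j<1$. Letting $t\to1$ gives $\sum_j f_j\le1$, so all $r_j\ge0$.

Put $u_n=0$ for $n<0$. Since $f_j=r_{j-1}-r_j$, the recurrence says that $\sum_j r_ju_{n-j}$ is the same for all $n\ge0$. Hence
$$\sum_{j\ge0}r_ju_{n-j}=1\qquad(n\ge0).\tag{2}$$

Let $\lambda=\limsup u_n$. For any summable sequence $c_j\ge0$ we have
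$$\limsup_n\sum_jc_ju_{n-j}\le\lambda\sum_jc_j,\tag{3}$$
because the tails of the sums on the left are small uniformly in $n$.

Choose $n_i\to\infty$ with $u_{n_i}\to\lambda$. By (3),
$$\liminf_i f_1u_{n_i-1}
=\liminf_i\Bigl(u_{n_i}-\sum_{j\ge2}f_ju_{n_i-j}\Bigr)
\ge\lambda-(1-f_1)\lambda=f_1\lambda.$$
Since $f_1>0$, it follows that $u_{n_i-1}\to\lambda$ as well. Repeating the argument gives $u_{n_i-j}\to\lambda$ for every fixed $j$. Thus (2) yields $\lambda(r_0+\dots+r_m)\le1$ for all $m$, that is, $\lambda\le1/\sigma$.

If $\sigma=\infty$, we are done. Otherwise, (2) and (3) give
$$\liminf_n u_n=1-\limsup_n\sum_{j\ge1}r_ju_{n-j}\ge1-\lambda(\sigma-1)\ge\frac1\sigma\ge\lambda.$$
So $u_n\to1/\sigma$. ∎

**Proof of the Theorem.** If $a_1=0$, both limits are $0$ by Lemma 1. Otherwise $P\ne R$. Let $J$ be either $0$ or $P$, and put
$$c=p^{\dim R/J+\alpha},\qquad u_e=a_e/c^e,\qquad f_j=b_j/c^j.$$
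Then $f_1=a_1/c>0$. The sequence $u_e$ satisfies the recurrence of Lemma 3 by Lemma 1, and it is bounded by Lemma 2. Hence it converges. ∎

## 3. Comparison with the Polstra–Tucker proof

Both proofs use additivity of free rank, a crude length bound, and an elementary argument about real sequences. The proof of [PT, Theorem 3.2], which is stated for domains, also uses the following.

1. Kunz's formula $\operatorname{rank}F_*R=p^{d+\alpha}$. In [PT, Lemma 2.3 and Corollary 2.4] it is derived from the Cohen–Gabber structure theorem.
2. An exact sequence $0\to R^{p^{d+\alpha}}\to F_*R\to T\to0$ with $\dim T<d$ [PT, Corollary 2.6].
3. The inequality $\operatorname{frk}M\le\operatorname{frk}M'+\mu(M/M')$ for arbitrary submodules $M'\subseteq M$, where $\mu$ is the minimal number of generators [PT, Lemma 2.1(ii)].
4. The error estimate $\mu(F^e_*T)=O(p^{e(d-1+\alpha)})$, from [PT, Lemma 3.1].

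To obtain Tucker's full statement along that route, one must also treat rings that are not domains. For $r_F(R)$, one further uses that $P$ is prime and applies a version of the argument for sequences of ideals in $R/P$ [PT, Theorem B].

None of these steps occurs in Section 2. They are all replaced by Lemma 1, whose recurrence uses only that $F_*$ preserves direct sums.

In exchange, Lemma 3 is somewhat longer than the argument about sequences in [PT]. The estimates of [T] and [PT] also give information beyond the Theorem, such as rates of convergence and the existence of Hilbert–Kunz multiplicity, which we do not recover.

## 4. Two by-products

Nothing in this section is needed for the Theorem.

First, the proof gives a formula for the limit, and it works for endomorphisms other than Frobenius. For an endomorphism $\varphi$ of $R$, write $\varphi_*$ for restriction of scalars along $\varphi$.

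**Proposition 4.** *Let $R$ be a Noetherian local domain of any characteristic. Let $\varphi$ be an injective, module-finite endomorphism of $R$, and put $\delta=\operatorname{rank}\varphi_*R$. Define $a_e$, $b_j$ and $N_j$ with $\varphi$ in place of $F$. Then*
$$\lim_{e\to\infty}\frac{a_e}{\delta^e}=\Bigl(\sum_{j\ge0}\frac{\operatorname{rank}N_j}{\delta^j}\Bigr)^{-1}.$$

*Proof.* Lemma 1 holds with the same proof, with $\varphi^{e-1}(r)$ in place of $r^{p^{e-1}}$. Since $\varphi_*$ multiplies ranks by $\delta$, we have $a_e\le\delta^e$ and
$$\operatorname{rank}N_j=\delta\operatorname{rank}N_{j-1}-b_j.$$
With $f_j=b_j/\delta^j$, this gives $r_j=\delta^{-j}\operatorname{rank}N_j$. If $a_1>0$, apply Lemma 3. If $a_1=0$, then $a_j=b_j=0$ for all $j\ge1$. Every $r_j$ then equals $1$, and both sides are $0$. ∎

For $\varphi=F$ we have $\delta=p^{d+\alpha}$ by [K, Proposition 2.3], so Proposition 4 is a formula for $s(R)$.

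**Example.** Let $R=k[[x^2,xy,y^2]]$ with $k$ perfect and $p$ odd, and let $M$ be the module of odd power series in $k[[x,y]]$. Put $A=(p^2+1)/2$ and $B=(p^2-1)/2$. Sorting the monomials $x^iy^j$ with $0\le i,j<p$ by the parity of $i+j$ gives
$$F_*R\cong R^A\oplus M^B,\qquad F_*M\cong R^B\oplus M^A.$$
So $\operatorname{rank}N_j=BA^{j-1}$ for $j\ge1$, and we recover the known value
$$\frac1{s(R)}=1+\frac{B}{p^2-A}=2.$$

Second, one can count summands other than $R$. Convergence of their normalized multiplicities is known under finite F-representation type [SV, Y]. Smirnov and Tucker [ST, Introduction] note that it is not known in general. The following case needs no hypothesis on representation type.

**Proposition 5.** *Let $R$ be a complete F-finite local domain with $s(R)>0$, and put $\delta=p^{d+\alpha}$. Fix an indecomposable module, and let $\nu(X)$ be its multiplicity in the Krull–Schmidt decomposition of $X$. Then*
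$$\lim_{e\to\infty}\frac{\nu(F^e_*R)}{\delta^e}=s(R)\sum_{j\ge0}\frac{\nu(N_j)}{\delta^j}.$$

By [AL], the hypothesis $s(R)>0$ is equivalent to strong F-regularity.

*Proof.* Induction on $e$, using (1) and Lemma 1, gives $F^e_*R\cong\bigoplus_{j=0}^eN_j^{a_{e-j}}$. Hence
$$\frac{\nu(F^e_*R)}{\delta^e}=\sum_{j=0}^e\frac{a_{e-j}}{\delta^{e-j}}\cdot\frac{\nu(N_j)}{\delta^j}.$$
For each fixed $j$, the first factor is at most $1$ and tends to $s(R)$. Each $N_j$ is torsion-free, so $\nu(N_j)\le\operatorname{rank}N_j$. By Proposition 4, $\sum_j\delta^{-j}\operatorname{rank}N_j=1/s(R)$ is finite. The claim follows by dominated convergence. ∎
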